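\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Polyspectra on Closed Manifolds]{Fluctuations of Polyspectra of Monochromatic Random Waves on Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the high-frequency asymptotics of the variance of polyspectra, of every order $q\geq2$, for random waves with a fixed spectral window on an arbitrary closed Riemannian manifold of dimension $d\geq 2$. For $q\geq3$ the leading coefficient is the Euclidean one plus an explicit term, carried by geodesics that leave a point together and meet again. Except for $d=2$, $q\in\{3,4\}$, this term vanishes for generic metrics, and an analytic manifold follows the Euclidean law exactly when its geodesic flow is not periodic. For $d=2$, $q=3$ the Euclidean law fails on the flat hexagonal torus. All measurable integration domains are allowed, except in this last case, where we use a sharp logarithmic regularity condition on the weight.
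\end{abstract}

\maketitle

\section{Introduction and Main Results}

A \emph{monochromatic random wave} is a Gaussian superposition of Laplace eigenfunctions whose frequencies lie in a window of fixed size. The model goes back to Berry \cite{Berry} and, on general manifolds, to Zelditch \cite{Zel09}. Its local functionals are usually studied through their Wiener chaos expansion, whose simplest terms are the \emph{polyspectra}, the integrals of Hermite polynomials of the field.

The main theorem of Grotto, Maini and Todino \cite{GMT} gives the asymptotic variance of polyspectra of every order, over balls of $\R^d$ and of the round sphere $S^d$. Theorem \ref{thm:main} below does this on every closed manifold, with no assumption on the geodesic flow, and with an $L^2$ weight in place of the ball. A window of fixed size sees the geodesic flow at all times, so the answer is not determined by the local scaling limit of the field.

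In \cite{GMT} the leading constant is identified with the density at the origin of Pearson's random walk. On a manifold, each step of a closed walk launches a geodesic, and a further contribution appears whenever these geodesics meet again and their velocities form another closed walk. The main geometric ingredient of our proof is a rigidity theorem for such configurations, Proposition \ref{prop:rigid}.

\subsection*{Notation}
Throughout, $M$ is a closed connected smooth Riemannian manifold of dimension $d\geq2$, and $\omega_{d-1}$ is the volume of $S^{d-1}$. We write $v=(x,\xi)$ for a point of the unit tangent bundle $SM$, $\gamma_v$ for its geodesic and $G^t$ for the geodesic flow. We set $dv=dx\,d\xi$, where $d\xi$ is the uniform \emph{probability} on $S_xM$.

Let $P=\sqrt{-\Delta}$, and let $(\phi_j)$ be a real orthonormal basis with $P\phi_j=\lambda_j\phi_j$. The norm of $L^2(M)$ is $\norm{\cdot}$, and $f_{>\Lambda}=f-f_{\leq\Lambda}$ is the projection of $f$ on frequencies larger than $\Lambda$. We use $\hat m(t)=\int m(s)e^{its}ds$. Constants $C$ do not depend on $\lambda$ or $f$.

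\subsection{Random Wave Models}
A \emph{window} is a function $m\geq0$ with $\int m=1$ which is either Schwartz, or Riemann integrable with compact support. With $\zeta_j$ i.i.d.\ standard Gaussian variables, the associated random wave is
\[
U_\lambda=\sum_j\sqrt{n_\lambda m(\lambda_j-\lambda)}\,\zeta_j\phi_j,\qquad n_\lambda=\frac{(2\pi)^d}{\omega_{d-1}\lambda^{d-1}}.
\]
Its covariance $k_\lambda(x,y)$ is the kernel of $n_\lambda m(P-\lambda)$. The indicator of $[0,1]$ gives the model of \cite{Zel09}.

On $S^d$, take $m\in C_c^\infty(-1,1)$ with $m(0)=1$, and $\lambda=\ell+\frac{d-1}2$. Then $U_\lambda$ is, up to a constant factor $1+o(1)$, the unit variance random hyperspherical harmonic $T_\ell$. Berry's model on $\R^d$ has covariance $j_d(\lambda|x-y|)$, where $j_d(|u|)=\int_{S^{d-1}}e^{i\ip{u,\xi}}d\xi$.

\subsection{Polyspectra}
Let $s_\lambda(x)^2=k_\lambda(x,x)$. For $q\geq2$ and a real weight $f\in L^2(M)$, for instance the indicator of a measurable set, we consider
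\[
V_f(q,\lambda)=\var\Big(\int_M f\,s_\lambda^qH_q(U_\lambda/s_\lambda)\,dx\Big)=q!\iint k_\lambda(x,y)^qf(x)f(y)\,dx\,dy.
\]
The Wick power $s_\lambda^qH_q(U_\lambda/s_\lambda)$ is a polynomial in $U_\lambda$ and $s_\lambda^2$, and it reduces to $H_q(U_\lambda)$ for a field of unit variance. The Euclidean rates and, for $q\geq3$, the Euclidean constants are
\[
r_q(\lambda)=\begin{cases}\lambda^{1-d}&q=2,\\ \lambda^{-2}\log\lambda&(d,q)=(2,4),\\ \lambda^{-d}&\text{otherwise},\end{cases}
\qquad
c_q=\begin{cases}3/\pi&(d,q)=(2,4),\\ \omega_{d-1}I^d_q&\text{otherwise}.\end{cases}
\]
Here $I_q^d=\int_0^\infty j_d(t)^qt^{d-1}dt$ is a convergent improper integral, shown to be positive in \cite{GMT}.

\subsection{Variance Asymptotics}
Let $Y_v(t),Z_v(t):\xi^\perp\to\dot\gamma_v(t)^\perp$ solve the Jacobi equation along $\gamma_v$, with $Y_v(0)=Z_v'(0)=I$ and $Y_v'(0)=Z_v(0)=0$. Set
\[
\mu_v(t)=\sgn(t)\sum_{s\text{ strictly between }0\text{ and }t}\dim\ker Y_v(s),
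\]
\[
e_\lambda(v,t)=e^{i\lambda t-i\pi\mu_v(t)/2},\qquad w_\lambda(v,t)=\hat m(t)e_\lambda(v,t).
\]

A \emph{star} is a tuple $z=(x,\xi_1,\dots,\xi_q)$ of unit vectors at $x$, not all parallel, with $\sum\xi_j=0$. Opposite vectors count as parallel. We write $v_j=(x,\xi_j)$. The set $\Sigma$ of stars carries the measure
\[
d\nu=(2\pi)^d\,\delta(\xi_1+\dots+\xi_q)\,dx\,d\xi_1\cdots d\xi_q,
\]
defined by the coarea formula. We call $\bt\in\R^q$ a \emph{return} of $z$ if $G^\bt z=(G^{t_j}v_j)_{j\leq q}$ is again a star, which we then denote by $(y,\eta_1,\dots,\eta_q)$. The times $t_j$ may have either sign, and $\bt=0$ is always a return.

\begin{theorem}\label{thm:main}
Let $d,q\geq2$, let $m$ be a Schwartz window, and let $f\in L^2(M)$. If $(d,q)=(2,3)$, assume also that
\begin{equation}\label{eq:log}
\norm{f_{>\Lambda}}^2=o(1/\log\Lambda),\qquad\Lambda\to\infty.
\end{equation}
Then, as $\lambda\to\infty$,
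\[
V_f(q,\lambda)=q!\,r_q(\lambda)\big(L_\lambda+o(1)\big),
\]
where $L_\lambda$ is bounded and is given by the following absolutely convergent expressions.
\begin{itemize}
\item (General case) If $q\geq3$ and $(d,q)\neq(2,4)$,
\[
L_\lambda=\int_\Sigma\ \sum_{\bt\text{ return of }z}|\det Y_{v_1}(t_1)|^{1/2}f(x)f(y)\prod_{j=1}^qw_\lambda(v_j,t_j)\,d\nu(z).
\]
The term $\bt=0$ equals $c_q\norm f^2$. Unless $(d,q)=(2,3)$, the determinant has modulus $1$ almost everywhere.
\item (Quadratic case) If $q=2$,
\[
L_\lambda=\frac{(2\pi)^{d-1}}{\omega_{d-1}}\int_{SM}\sum_{T:\,G^Tv=v}e_\lambda(v,T)\int_\R\hat m(t)\hat m(T-t)f(x)f(\gamma_v(t))\,dt\,dv.
\]
\item (Logarithmic case) If $(d,q)=(2,4)$,
\[
L_\lambda=\frac3\pi\int_{SM}\sum_\bt|Y_v(t_1)|f(x)f(y)\,w_\lambda(v,t_1)w_\lambda(v,t_2)\overline{w_\lambda(v,t_3)w_\lambda(v,t_4)}\,dv,
\]
where $t_1,\dots,t_4$ range over the zeros of $Z_v$ with $\gamma_v(t_1)=\dots=\gamma_v(t_4)=:y$.
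\end{itemize}
\end{theorem}

Condition \eqref{eq:log} holds if $f\in H^s$ for some $s>0$, and thus for sets of finite perimeter. We say that $M$ obeys the \emph{Euclidean law} at order $q\geq3$ if
\[
V_f(q,\lambda)=q!\,r_q(\lambda)\big(c_q\norm f^2+o(1)\big)
\]
for every $f$ as in the theorem and every window. This includes the sharp windows $[\lambda,\lambda+\varepsilon]$, for any fixed $\varepsilon>0$.

\begin{corollary}\label{cor:law}
Let $q\geq3$.
\begin{enumerate}
\item If $(d,q)\ne(2,3)$, manifolds without conjugate points obey the Euclidean law.
\item If $(d,q)\neq(2,3),(2,4)$, a real analytic manifold obeys it if and only if $G^T\neq\mathrm{id}$ for all $T>0$.
\item If $(d,q)\neq(2,3),(2,4)$, it holds for a residual set of smooth metrics on $M$.
\item If $(d,q)=(2,3)$, it holds in negative curvature. A flat torus $\mathbb C/\Gamma$ obeys it if and only if the lattice $\Gamma$ contains no equilateral triangle.
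\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:sphere}
On $S^d$, for $q\geq3$ and $f$ as in Theorem \ref{thm:main},
\[
\var\Big(\int fH_q(T_\ell)\,dx\Big)=q!\,c_qr_q(\ell)\Big(\norm f^2+(-1)^{q\ell}\int f(x)f(-x)\,dx+o(1)\Big).
\]
For $(d,q)=(2,3)$ this becomes false if $o$ is replaced by $O$ in \eqref{eq:log}.
\end{corollary}

\begin{remark}
We compare these statements with earlier work.
\begin{itemize}
\item (Euclidean space and spheres) The theorem of \cite{GMT} completed results of \cite{MW,MR,NPR}. Later Euclidean results, including central limit theorems, are in \cite{Gass,Grotto}. For caps, Corollary \ref{cor:sphere} recovers the orders $q\geq3$ of \cite{GMT}. When the radius lies in $(\pi/2,\pi)$, the antipodal term must be added to the constant printed in the March 2023 version of that paper.
\item (Other manifolds) The limit theorems of \cite{dCL,DNPR} concern shrinking balls. For the nodal volume of the whole manifold and unit windows, \cite{ST} proves variance upper bounds in the absence of conjugate points.
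\item (Products of eigenfunctions) The closest results we know are those of Wyman \cite{Wyman} and Wyman, Xi and Zhang \cite{WXZ}. Through \eqref{eq:positive} below, they give the case in which $f=1$, $q$ is odd, and $\hat m$ is supported within the injectivity radius. Only $\bt=0$ contributes there, and no compactly supported window is covered. Their nondegeneracy condition excludes even $q$ at equal frequencies.
\item (Methods) Oscillating terms carried by positive measure sets of trajectories, and the use of density points to compute them, come from the two-term Weyl law \cite{SV}; see also \cite{WX}. The quadratic case follows a classical argument, \emph{cf.}\ \cite{Zel90}, and is included for completeness. The logarithmic case uses the curvature condition of the Carleson--Sj\"olin theory \cite{Hor73}.
\end{itemize}
\end{remark}

\begin{remark}
Suppose that $s_\lambda\to1$ uniformly, at rate $o((\log\lambda)^{-1/2})$ if $(d,q)=(2,3)$. Then $\int fH_q(U_\lambda/s_\lambda)dx$ has the same asymptotic variance, by the bounds of Section \ref{ssec:reduction} applied to $f(s_\lambda^{-q}-1)$. For a discontinuous window, when the Euclidean law does not apply, we only obtain the upper and lower bounds given by smooth majorants and minorants.
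\end{remark}

Section \ref{sec:stars} contains the geometry of stars and returns. The theorem and its corollaries are proved in Section \ref{sec:fluct}.

\section{Closed Pearson Walks and Their Returns}\label{sec:stars}

Until Lemma \ref{lem:Lbound}, we assume that $q\geq3$ and $(d,q)\neq(2,4)$.

\subsection{Random Walks and Stars}
A star at $x$ is a walk of $q$ unit steps in $T_xM$ that ends at the origin. The following lemma is the link with Pearson's walk found in \cite{GMT}, in the form we need.

\begin{lemma}\label{lem:mass}
The set $\Sigma$ is a manifold of dimension $q(d-1)$. Almost every star has no two parallel vectors. The image of $\nu$ under $z\mapsto x$ is $c_q\,dx$.
\end{lemma}

\begin{proof}
The differential of a sum of unit vectors has image $\sum\xi_j^\perp$, so it is onto unless they are all parallel. This proves the first claim.

The second claim is clear for $q=3$. Let $q\geq4$ and fix $x$. Where $\xi_3,\dots,\xi_q$ are not all parallel, $z\mapsto(\xi_1,\xi_2)$ is a submersion, so $\{\xi_1=\pm\xi_2\}$ is null there. The rest of this set has dimension at most $2(d-1)<q(d-1)-d$.

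Let $p_n$ be the density of the $n$-step walk in $\R^d$; its Fourier transform is $j_d^n$. For odd $q$, zero is a regular value of the sum. Thus $p_q$ is smooth near $0$, and each fibre of $\Sigma$ has mass
\[
(2\pi)^dp_q(0)=\lim_{\varepsilon\to0}\int j_d(|u|)^qe^{-\varepsilon|u|^2}du=c_q.
\]
For even $q$, the sums of the first and of the last $q/2$ steps are both submersions at almost every star. By the coarea formula the mass is $(2\pi)^d\int p_{q/2}(s)p_{q/2}(-s)ds$, which equals $c_q$ by Plancherel's theorem.
\end{proof}

\subsection{Rigidity of Returns}
The map $(z',\bt)\mapsto G^{-\bt}z'$ from $\Sigma\times\R^q$ to $(SM)^q$ is an immersion, since a vector parallel to all directions of a star is zero. Taking a local left inverse, we find near each return smooth maps $z\mapsto F(z)\in\Sigma$ and $z\mapsto\bt(z)$ such that the nearby returns are exactly the pairs $(z,\bt(z))$ with $z$ in
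\[
E=\{z:G^{\bt(z)}z=F(z)\}.
\]
Countably many such charts cover all returns. Let $E^*\subset E$ be the set of Lebesgue density points; it has full measure in $E$.

\begin{proposition}\label{prop:rigid}
At each $z\in E^*$ there are a linear isometry $O:T_xM\to T_yM$ and a real $c\ne0$ such that
\begin{equation}\label{eq:regular}
\eta_j=O\xi_j,\qquad Y_{v_j}(t_j)=c\,O|_{\xi_j^\perp},\qquad Y'_{v_j}(t_j)=0\qquad(1\leq j\leq q).
\end{equation}
The Jacobian of $F$ with respect to $\nu$ is $|c|$. If $(d,q)\neq(2,3)$, then moreover $c=1$, $Z_{v_j}(t_j)=0$ and $dt_j=0$.
\end{proposition}

\begin{proof}
A smooth function vanishing almost everywhere on $E$ vanishes to infinite order at every point of $E^*$. We write $\doteq$ for equality to infinite order at such a point, or at its image under $F$. Relations of this kind can be differentiated.

A tangent vector to $\Sigma$ is a tuple $(a;b_1,\dots,b_q)$, where $a$ is the velocity of $x$, the vector $b_j\perp\xi_j$ is the covariant derivative of $\xi_j$, and $\sum b_j=0$. We call it \emph{vertical} if $a=0$. On $E^*$, its image $(a';b')$ under $dF$ satisfies
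\begin{equation}\label{eq:jacobi}
\pi_ja'=Y_j\pi_ja+Z_jb_j,\qquad b_j'=Y_j'\pi_ja+Z_j'b_j.
\end{equation}
Here $\pi_j$ is the projection normal to the $j$-th geodesic, $Y_j=Y_{v_j}(t_j)$, and so on. In particular $dF$ is injective, hence invertible. Since the geodesic flow preserves the contact form, the forms $\theta_j=\ip{\xi_j,dx}$ satisfy
\begin{equation}\label{eq:contact}
F^*\theta_j\doteq\theta_j+dt_j.
\end{equation}
Steps 1--3 settle the case $(2,3)$ and show, in all other cases, that $dF$ preserves vertical vectors to infinite order.

\emph{Step 1: $q\geq4$.} For almost every $z\in E$, neither $z$ nor $F(z)$ has two parallel vectors. Consider a vertical vector with $b_i=b_k=0$ for some $i\neq k$. By \eqref{eq:jacobi}, $a'$ is parallel to both $\eta_i$ and $\eta_k$, so $a'=0$. It remains to see that such vectors span the vertical space.

For $q\geq5$, the vectors supported on three indices $\{1,2,j\}$ suffice, because $\xi_1^\perp+\xi_2^\perp=T_xM$.

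For $q=4$, the span $\Pi$ of the $\xi_j$ has dimension $3$, since a planar star is a rhombus and has parallel vectors. Hence any three $\xi_j$ are independent. Vertical vectors with all $b_j\perp\Pi$ are sums of vectors supported on two indices. Those with all $b_j\in\Pi$ form a space of dimension $5$. It contains the six vectors supported on a pair $\{i,k\}$ with $b_i=-b_k=\xi_i\times\xi_k$. A linear relation among these, with coefficients $c_{ik}=c_{ki}$, makes $\sum_{k\ne i}c_{ik}\xi_k$ parallel to $\xi_i=-\sum_{k\neq i}\xi_k$ for each $i$. Thus all $c_{ik}$ are equal, and the six vectors span the space.

\emph{Step 2: $q=3$.} Identify stars with orthonormal pairs $(e_1,e_2)$ by
\[
\xi_j=\cos(2\pi j/3)e_1+\sin(2\pi j/3)e_2 .
\]
Let $\Omega^i=d\ip{e_i,dx}$, $i=1,2$. On tangent vectors with base velocities $a,\tilde a$ and covariant derivatives $b,\tilde b$ of $e_i$, this form equals $\ip{b,\tilde a}-\ip{\tilde b,a}$. By \eqref{eq:contact},
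\[
F^*\Omega^i\doteq\Omega^i .
\]
Let $X_i$ generate parallel transport in the direction $e_i$. For $w\perp e_1,e_2$, let $T_i(w)$ be the vertical vector that moves $e_i$ with velocity $w$ and fixes the other vector of the pair. The kernels of $\Omega^1$, $\Omega^2$ and $\Omega^1+\Omega^2$ have constant rank and consist respectively of the vectors
\[
A=\alpha X_1+T_2(w),\qquad \iota A=\alpha X_2-T_1(w),\qquad A+\iota A .
\]
So $F$ preserves, to infinite order, these kernels and the isomorphism $\iota$.

If $d=2$, this says that $F_*X_i=cX_i$ with a common $c\neq0$. Let $O$ map the pair at $x$ to the pair at $y$. Then $dF(a;0)=(cOa;0)$, and \eqref{eq:jacobi} gives \eqref{eq:regular}. The Wronskian identity gives $Z_j'=c^{-1}O$, so the Jacobian is $c^2/|c|=|c|$. This proves the case $(2,3)$.

Let $d\geq3$. The form $\Omega^2$ vanishes on $\ker\Omega^1+\ker\Omega^2$. Therefore
\[
\mathcal C(A)=\Omega^2(A,[A,\iota A])
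\]
is a tensor, a cubic form on $\ker\Omega^1$, and $F$ preserves it to infinite order. We compute it on the bundle of full orthonormal frames, with $w=\beta e_3$. Let $R_1,R_2,R_3$ generate the rotations of $(e_1,e_2,e_3)$, so that $R_ie_j=\epsilon_{ijk}e_k$. Then
\[
[R_i,R_j]=\epsilon_{ijk}R_k,\qquad[R_i,X_j]=\epsilon_{ijk}X_k.
\]
The field $[X_1,X_2]$ is vertical, and its $R_3$ component is the sectional curvature $K$ of the plane $(e_1,e_2)$. For $A=\alpha X_1+\beta R_1$ and $\iota A=\alpha X_2+\beta R_2$, the $X_3$ and $R_3$ components of $[A,\iota A]$ are therefore
\begin{equation}\label{eq:bracket}
2\alpha\beta\qquad\text{and}\qquad\beta^2+K\alpha^2.
\end{equation}
It follows that
\[
\mathcal C(A)=\alpha\,(3|w|^2+K\alpha^2).
\]

We claim that $F$ preserves the hyperplane $\{\alpha=0\}$ at every point of $E^*$. For $d\geq4$, it is the only hyperplane on which $\mathcal C$ vanishes. For $d=3$, it is a simple root of the binary cubic $\mathcal C$. Other simple real roots exist only if $K<0$, and they are spanned by $X_1+hR_1$ with $3h^2=-K$. Step 3 shows that $F$ cannot map $\{\alpha=0\}$ to one of them.

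Granting the claim, $F$ preserves to infinite order the span of the $T_i(w)$. These fields and their brackets span the vertical space, which is then preserved too.

\emph{Step 3: the other roots, for $d=q=3$.} Suppose that the claim fails at a point of $E^*$. Since the root is simple, there is a function $g\neq0$ with
\[
F_*R_i\doteq g\,(X_i+hR_i)\quad(i=1,2),\qquad 3h^2=-K.
\]
Define a vector field $N$, and tangent vectors $u,u'$ depending on the frame, by
\[
N=F_*R_3-R_3=\sum_{i=1}^3\big(\ip{u,e_i}X_i+\ip{u',e_i}R_i\big).
\]
By \eqref{eq:bracket}, the $X_3$ and $R_3$ components of $F_*R_3=[F_*R_1,F_*R_2]$ are $2g^2h$ and $-2g^2h^2$, to infinite order. Hence
\begin{equation}\label{eq:absurd}
3\big(1+\ip{u',e_3}\big)^2\doteq-K\ip{u,e_3}^2.
\end{equation}

We show that $u,u'$ are constant along the fibre. The Lie derivative along $R_3$ maps $(\Omega^1,\Omega^2)$ to $(\Omega^2,-\Omega^1)$. The same holds to infinite order for $F_*R_3$, so $\mathcal L_N\Omega^i\doteq0$. Thus $[N,\cdot]$ preserves the three kernels, and
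\[
[N,R_i]\doteq pX_i+rR_i\qquad(i=1,2)
\]
for some functions $p,r$. By the Jacobi identity, $[N,R_3]$ has $X_3$ component $2p$. Applying $\mathcal L_N$ to $\Omega^2(R_1,R_3)=0$ gives $p+2p\doteq0$. Consequently
\[
[N,R_3]\doteq2rR_3-(R_2r)R_1+(R_1r)R_2.
\]
Now apply $[N,\cdot]$ to $R_1=[R_2,R_3]$. The $R_3$ component gives $3R_2r\doteq0$, and the $R_1$ component gives $2r\doteq R_2R_2r\doteq0$.

So $N$ commutes with $R_1,R_2,R_3$ to infinite order. This means that $u$ and $u'$ are constant along the fibre to infinite order. Freeze their values. Both sides of \eqref{eq:absurd} are then analytic on the fibre $SO(3)$, so they agree on all of it. Choosing $e_3=\pm n$, with $n$ a unit vector orthogonal to $u$, gives $1\pm\ip{u',n}=0$ for both signs. This is a contradiction.

\emph{Step 4: conclusion for $(d,q)\neq(2,3)$.} We know that $dy$ vanishes on vertical vectors to infinite order, and by \eqref{eq:contact} so does $dt_j$. Thus $y\doteq\Phi(x)$ and $t_j\doteq\tau_j(x)$ for smooth $\Phi,\tau_j$, with $D\Phi$ invertible. Equation \eqref{eq:contact} becomes
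\[
D\Phi^T\eta_j\doteq\xi_j+\nabla\tau_j .
\]
Since stars can be rotated, the identity $|D\Phi^{-T}(\xi+\nabla\tau_j)|^2=1$ holds to infinite order at $\xi_j\in S_xM$. By analyticity it holds on all of $S_xM$. Comparing $\xi$ with $-\xi$ gives $\nabla\tau_j=0$. Hence $O=D\Phi$ is an isometry, and $\eta_j=O\xi_j$.

These conclusions hold at every point of $E^*$, hence to infinite order. So $\Phi$ is an isometry to infinite order at $x$, and $F$ agrees to infinite order with its lift to stars. Therefore $dF(a;b)=(Oa;Ob)$. This map has Jacobian $1$, and \eqref{eq:jacobi} gives the remaining claims.
\end{proof}

We can now bound the expressions in Theorem \ref{thm:main}, for all $d,q\geq2$. Write $\norm m_*=\sup_t(1+|t|)^2|\hat m(t)|$.

\begin{lemma}\label{lem:Lbound}
In the formulas for $L_\lambda$, replace the $q$ copies of $m$ by Schwartz functions $m_1,\dots,m_q$ and the second copy of $f$ by $g$, and take absolute values inside all sums and integrals. The result is at most $C\norm f\norm g\prod_j\norm{m_j}_*$.
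\end{lemma}

\begin{proof}
Geodesics leaving a point in non-parallel directions do not meet again within the injectivity radius. So the returns of a star are uniformly separated in $\R^q$, and $\sum_\bt W(\bt)\leq C$ for $W(\bt)=\prod(1+|t_j|)^{-2}$. By Proposition \ref{prop:rigid}, $|\det Y_{v_1}(t_1)|$ is almost everywhere the Jacobian of the involution $(z,\bt)\mapsto(G^\bt z,-\bt)$. Hence
\[
\int\sum_\bt W(\bt)|\det Y_{v_1}(t_1)|g(y)^2d\nu=\int\sum_\bt W(\bt)g(x)^2d\nu\leq C\norm g^2 .
\]
The Cauchy--Schwarz inequality concludes the general case. For $q=2$, use that the periods of $v$ are uniformly separated and that $G^t$ preserves $dv$.

For $d=2$, the zeros of $Z_v$ are simple and uniformly separated. Let $\tau(v)$ be the $n$-th one. A Jacobi field vanishing at time $s$ is $Z_v-sY_v+O(s^2)$, and $Y_vZ_v'=1$ at $\tau(v)$. Therefore
\begin{equation}\label{eq:slide}
\frac d{ds}\Big|_{s=0}\big(s+\tau(G^sv)\big)=Y_v(\tau(v))^2.
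\end{equation}
This is the Jacobian of the bijection $v\mapsto G^{\tau(v)}v$, and the logarithmic case follows in the same way.
\end{proof}

\section{Fluctuation Asymptotics on Closed Manifolds}\label{sec:fluct}

\subsection{The Covariance as an Oscillatory Integral}\label{ssec:pieces}
For $v=(x,\xi)$ near $v_0$, let $W_v$ be a hypersurface germ through $x$ with unit normal $\xi$, depending smoothly on $v$. Let $Y^W_v(t)$ be the Jacobi tensor of its normal geodesics, and let $\mu_v^W(t)$ count its zeros as $\mu_v$ does for $Y_v$. We call the family \emph{admissible} at $(v_0,t_0)$ if $Y^W_{v_0}(t_0)$ is invertible. The family
\begin{equation}\label{eq:kappa}
W_v=\exp_x\{w-\tfrac\kappa2|w|^2\xi:\ w\perp\xi\}
\end{equation}
has $Y^W=Y+\kappa Z$. It is admissible for all but finitely many $\kappa$, because $Y+iZ$ is invertible.

For an admissible family and $y$ near $\gamma_{v_0}(t_0)$, let $\varphi(x,y,\xi)$ be the time, close to $t_0$, at which a normal geodesic from $W_v$ reaches $y$. If this geodesic starts at $\exp_x(w+O(|w|^2))$, with $w\perp\xi$, the first variation formula gives $\partial_\xi\varphi=w+O(|w|^2)$. So $\partial_\xi\varphi=0$ exactly when $y=\gamma_v(t)$ with $t=\varphi$. At such points
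\begin{equation}\label{eq:phase}
\begin{gathered}
\nabla_x\varphi=-\xi,\qquad\nabla_y\varphi=\dot\gamma_v(t),\qquad\nabla_y^2\varphi=(Y^W)'(Y^W)^{-1}\pi,\\
\partial_y\partial_\xi\varphi=(Y^W)^{-1}\pi,\qquad\partial_\xi^2\varphi=-(Y^W)^{-1}Z,
\end{gathered}
\end{equation}
where $\pi$ projects on $\dot\gamma_v(t)^\perp$. The next lemma is the standard wave parametrix, written with this phase.

\begin{lemma}\label{lem:param}
Let $A,B$ be classical pseudodifferential operators of order zero, with principal symbols $\sigma_A,\sigma_B$, and let $\hat\psi\in C_c^\infty$. Suppose that the microsupport of $A$ is close to $v_0$ and that $\supp\hat\psi$ is close to $t_0$. Up to $O(\lambda^{-\infty})$, the kernel of $n_\lambda B^*\psi(P-\lambda)A$ at $(y,x)$ is
\[
\int_{S_xM}e^{i\lambda\varphi(x,y,\xi)}a(x,y,\xi;\lambda)\,d\xi,\qquad a\sim a_0+\lambda^{-1}a_1+\cdots,
\]
where, for $y=\gamma_v(t)$,
\[
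a_0=\hat\psi(t)\,\sigma_A(v)\,\overline{\sigma_B(G^tv)}\;|\det Y^W_v(t)|^{-1/2}e^{-i\pi\mu_v^W(t)/2}.
\]
The amplitude can be supported arbitrarily close to the points $y=\gamma_v(t)$ with $t\in\supp\hat\psi$ and with $v$, $G^tv$ in the microsupports of $A$, $B$.
\end{lemma}

\begin{proof}
The group $e^{-itP}$ is a classical Fourier integral operator associated with the geodesic flow \cite[\S1]{DG}, \cite[\S29.1]{Hor}. By \eqref{eq:phase}, $r(\varphi-t)$ is a nondegenerate phase in the variable $r\xi$, $r>0$, and it parametrizes the canonical relation near $(v_0,t_0)$. By \cite[\S25.1]{Hor}, modulo a smooth kernel,
\[
B^*e^{-itP}A(y,x)=\frac{\omega_{d-1}}{(2\pi)^{d}}\iint e^{ir(\varphi-t)}b\;r^{d-1}dr\,d\xi,
\]
with $b$ classical of order zero and supported as stated.

To read off the leading term of $b$, apply both sides to an oscillating function with wave front $W_v$. The stationary phase factor in $(x,r\xi)$ is $1$. By geometric optics, $e^{-itP}$ multiplies the amplitude by $|\det Y^W|^{-1/2}$, and by $e^{-i\pi/2}$ at each focal point crossed forwards, counted with multiplicity \cite{MF,Dui}. Finally, integrate against $(2\pi)^{-1}\hat\psi(t)e^{it\lambda}$ and apply stationary phase at $(t,r)=(\varphi,\lambda)$.
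\end{proof}

When $\hat m\in C_c^\infty$, fine partitions of unity in $t$ and in $SM$ write $k_\lambda$ as a finite sum of such kernels, which we call \emph{pieces}. If $Y_v'(t)=0$, then $Y_v(t)$ is invertible by the Wronskian identity. Except in the logarithmic case we use the families \eqref{eq:kappa}, with $\kappa=0$ for all pieces near the closed set $\{Y_v'(t)=0\}$.

Products of pieces may have very irregular critical sets. The following form of stationary phase allows for this.

\begin{lemma}\label{lem:sp}
Let $\Psi(u,w)$ be real and smooth near a critical point in $\R^{2n}\times\R^{n'}$, $n\geq0$, at which $\Psi_{uu}$ is invertible. Let $u(w)$ solve $\Psi_u=0$, and let $\mathcal K=\{w:d\Psi(u(w),w)=0\}$. If $a\sim a_0+\lambda^{-1}a_1+\cdots$ is supported near that point, then
\[
\iint e^{i\lambda\Psi}a\,du\,dw=\Big(\frac{2\pi}\lambda\Big)^{n}\Big(\int_{\mathcal K}\frac{e^{i\lambda\Psi+i\frac\pi4\sgn\Psi_{uu}}\,a_0}{|\det\Psi_{uu}|^{1/2}}\Big|_{u=u(w)}dw+o(1)\Big).
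\]
\end{lemma}

\begin{proof}
Stationary phase in $u$ gives the formula with the integral taken over all $w$. Off the closed set $\mathcal K$, the function $\Psi(u(w),w)$ has no critical points. That part tends to zero by the Riemann--Lebesgue lemma.
\end{proof}

\subsection{Reduction to Smooth Data}\label{ssec:reduction}
For any real, rapidly decreasing $m$, let $Q_\lambda(m,f)=r_q(\lambda)^{-1}\iint k_\lambda^q\,f(x)f(y)\,dx\,dy$. Expanding the kernel gives
\begin{equation}\label{eq:positive}
Q_\lambda(m,f)=\frac{n_\lambda^q}{r_q(\lambda)}\sum_{j_1,\dots,j_q}\Big(\int f\phi_{j_1}\cdots\phi_{j_q}dx\Big)^2\prod_{i=1}^qm(\lambda_{j_i}-\lambda).
\end{equation}
For $m\geq0$, this is increasing in $m$, and its square root is a seminorm in $f$. We call a Schwartz function $\rho\geq0$ \emph{short} if $\hat\rho$ is supported in a sufficiently small fixed interval around $0$.

\begin{lemma}\label{lem:short}
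Let $\rho$ be short and $\lambda\geq 2$. If $(d,q)\neq(2,3)$, then $Q_\lambda(\rho,f)\leq C\norm f^2$. If $(d,q)=(2,3)$, then
\[
Q_\lambda(\rho,f)\leq C\big(\norm f^2+\norm{f_{>\sqrt\lambda}}^2\log\lambda\big).
\]
If $q(d-1)>2d$ and $f$ is continuous, then $Q_\lambda(\rho,f)\to\hat\rho(0)^qc_q\norm f^2$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:param} applies with $\kappa=0$ in all directions. For $y=\exp_x(r\omega)$ we have $\varphi=r(\ip{\omega,\xi}+O(r))$, with two nondegenerate critical points $\xi=\pm\omega$ and critical values $\pm r$. So $k_\lambda$ is bounded, and $k_\lambda(x,\exp_x(u/\lambda))\to\hat\rho(0)j_d(|u|)$. For $r\geq1/\lambda$, stationary phase gives
\[
k_\lambda=\sum_\pm e^{\pm i\lambda r}b_\pm+O(\lambda^{-\infty}),\qquad|\nabla^nb_\pm|\leq C_nr^{-n}(\lambda r)^{-(d-1)/2},
\]
with $b_\pm$ supported near the diagonal. Dominated convergence gives the limit. Schur's test gives the bound, except when $q=3$ and $d\in\{2,3\}$.

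In these two cases, split the operator with kernel $\lambda^dk_\lambda^3$ into a bounded part and dyadic parts $T_r$, $\lambda^{-1}\leq r\leq C$. The phases of $T_r$ are $\pm\lambda$ or $\pm3\lambda$ times the distance, whose mixed Hessian has rank $d-1$. After rescaling to unit size, H\"ormander's $L^2$ estimate \cite[Theorem 2.1.1]{Sogge}, applied in $d-1$ variables, gains a factor $(\lambda r)^{-(d-1)/2}$ over the trivial bound. Thus
\[
\norm{T_r}\leq C(\lambda r)^{d-3(d-1)/2-(d-1)/2}=C(\lambda r)^{2-d}.
\]
The sum over $r$ is $O(1)$ for $d=3$, and $O(\log\lambda)$ for $d=2$. For $d=2$, one integration by parts followed by the same estimate gives
\[
\norm{T_rg}\leq C\big((\lambda r)^{-1}\norm g+\lambda^{-1}\norm{\nabla g}\big).
\]
Use this for $g=f_{\leq\sqrt\lambda}$, and the logarithmic bound for $f_{>\sqrt\lambda}$.
\end{proof}

\begin{lemma}\label{lem:reduce}
It suffices to prove $Q_\lambda(m,f)=L_\lambda+o(1)$ for smooth $f$ and for real $m$ with $\hat m\in C_c^\infty$.
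\end{lemma}

\begin{proof}
Every rapidly decreasing function $g\geq0$ has a short majorant. Indeed, convolve $\sup_{|s'-s|\leq1}g(s')$ with a short function whose integral over $[-1,1]$ is at least $1$.

Let $\hat m_n(t)=\hat m(t)\chi(t/n)$, where $\chi\in C_c^\infty$ is real, even and equal to $1$ near $0$. The functions $n(m-m_n)$ are bounded in the Schwartz space. So a single short $\rho$ dominates $|m|+n|m-m_n|$ for all $n\geq1$. By \eqref{eq:positive},
\[
|Q_\lambda(m,f)-Q_\lambda(m_n,f)|\leq\frac qn\,Q_\lambda(\rho,f).
\]
Lemma \ref{lem:short}, together with \eqref{eq:log} when $(d,q)=(2,3)$, shows that $Q_\lambda(\rho,f)$ is bounded and that $\limsup_\lambda Q_\lambda(\rho,f_{>\Lambda})\leq C\norm{f_{>\Lambda}}^2$. Replacing $(m,f)$ by $(m_n,f_{\leq\Lambda})$, with $n$ and $\Lambda$ large, therefore changes $Q_\lambda$ by an arbitrarily small amount for large $\lambda$. By Lemma \ref{lem:Lbound}, the same is true of $L_\lambda$.
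\end{proof}

In the next two subsections, $m$ and $f$ are as in Lemma \ref{lem:reduce}.

\subsection{Variance in the General Case}

\begin{proof}[Proof of Theorem \ref{thm:main}, general case]
Let $\delta_f$ be the measure $f\,dx$ on the diagonal of $M^q$, and set $\mathcal M=\lambda^d(n_\lambda m(P-\lambda))^{\otimes q}$. Then $Q_\lambda(m,f)=\ip{\mathcal M\delta_f,\delta_f}$.

Take a fine pseudodifferential partition $I=\sum A_\alpha$ with nonnegative principal symbols. Let $\mathcal A$ be the sum of those products $A_{\alpha_1}\otimes\dots\otimes A_{\alpha_q}$ whose microsupports contain no tuple of parallel unit vectors with zero sum. Let $\chi$ be the corresponding sum of products of symbols. Then $0\leq\chi\leq1$, and $\chi\to1$ pointwise on $\Sigma$ as the mesh tends to zero. For odd $q$ we have $\mathcal A=I$.

We first prove that
\begin{equation}\label{eq:cut}
\ip{\mathcal M\mathcal A\delta_f,\mathcal A\delta_f}=L_\lambda^\chi+o(1),
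\end{equation}
where $L_\lambda^\chi$ is $L_\lambda$ with the factor $\chi(z)\chi(G^\bt z)$ inserted. By Lemma \ref{lem:param}, the left-hand side is a finite sum of oscillatory integrals in $2d+q(d-1)$ variables, with phases
\[
\Psi(x,y,\xi_1,\dots,\xi_q)=\sum_j\varphi_j(x,y,\xi_j).
\]
By \eqref{eq:phase}, the critical points are given by
\[
y=\gamma_{v_j}(t_j)\ \text{ for all }j,\qquad\sum\xi_j=0,\qquad\sum\dot\gamma_{v_j}(t_j)=0.
\]
Parallel configurations have been removed at both ends, so these points are returns. The critical value is $\sum t_j$.

A null vector of the Hessian solves the linearization of these equations, so it projects to a tangent vector of $\Sigma$. If the projection is zero, the variation of $y$ is parallel to every $\eta_j$ and thus vanishes. The nullity is therefore at most $q(d-1)$, and the rank is at least $2d$. Hence Lemma \ref{lem:sp} applies near each critical point, in suitable coordinates, with $n=d$ and $n'=\dim\Sigma$.

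Suppose that \eqref{eq:regular} fails at a critical point for all $c$ and $O$. It then fails at all nearby ones. By Proposition \ref{prop:rigid}, $\mathcal K$ lies in a smooth image of a null subset of $\Sigma$. So $\mathcal K$ is null, and the contribution is $o(1)$.

Near a critical point where \eqref{eq:regular} holds, all phases have $\kappa=0$. Take $u=(y,s)$, where $s=\sum\xi_j$ is read in a local orthonormal frame. Complete it with coordinates $w$, including $x$, that parametrize $\Sigma=\{s=0\}$. Wherever \eqref{eq:regular} holds, \eqref{eq:phase} gives
\[
\Psi_{yy}=0,\qquad\Psi_{y\xi}(\delta y,\delta\xi)=\sum_j\ip{Y_j^{-1}\pi_j\delta y,\delta\xi_j}=c^{-1}\ip{\delta y,O\,\delta s}.
\]
Thus $\Psi_{uu}$ has signature $0$, and $|\det\Psi_{uu}|^{1/2}=|c|^{-d}$ with respect to the Riemannian volumes. This holds almost everywhere on $\mathcal K$. The leading amplitudes contribute the factor $|c|^{-q(d-1)/2}$, and by Proposition \ref{prop:rigid}
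\[
|c|^{d-q(d-1)/2}=|\det Y_{v_1}(t_1)|^{1/2}\quad\text{almost everywhere}.
\]
The measure left on $\{s=0\}$, multiplied by $(2\pi)^d$, is $\nu$. Summing over the pieces proves \eqref{eq:cut}, and with it the formula for odd $q$.

For even $q$ we must remove $\mathcal A$. Choose a short $\rho\geq|m|$, and define $\mathcal R$ from $\rho$ as $\mathcal M$ was defined from $m$. Within the times in $\supp\hat\rho$, the geodesics of a star have a common point only for $\bt=0$. The computation above therefore also applies with a cutoff at one end only:
\[
\ip{\mathcal R\mathcal A\delta_f,\mathcal A\delta_f}\to\hat\rho(0)^q\!\int\chi^2f^2d\nu,\qquad
\ip{\mathcal R\mathcal A\delta_f,\delta_f}\to\hat\rho(0)^q\!\int\chi f^2d\nu.
\]
Here $q(d-1)>2d$, so Lemmas \ref{lem:short} and \ref{lem:mass} give $\ip{\mathcal R\delta_f,\delta_f}\to\hat\rho(0)^q\int f^2d\nu$. Hence
\[
\ip{\mathcal R(I-\mathcal A)\delta_f,(I-\mathcal A)\delta_f}\to\hat\rho(0)^q\int(1-\chi)^2f^2d\nu,
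\]
and this limit tends to zero with the mesh. Expanding in eigenfunctions shows that
\[
|\ip{\mathcal Mu_1,u_2}|^2\leq\ip{\mathcal Ru_1,u_1}\ip{\mathcal Ru_2,u_2}
\]
for all distributions $u_1,u_2$. So, for a fine mesh and large $\lambda$, the left-hand side of \eqref{eq:cut} is arbitrarily close to $Q_\lambda(m,f)$. Finally, $L_\lambda^\chi\to L_\lambda$ uniformly in $\lambda$, by Lemma \ref{lem:Lbound} and dominated convergence.

The two additional claims in the statement follow from Lemma \ref{lem:mass} and Proposition \ref{prop:rigid}.
\end{proof}

\subsection{Variance in the Quadratic and Logarithmic Cases}

\begin{proof}[Proof of Theorem \ref{thm:main}, quadratic case]
Let $A$ be classical of order zero, and let $\hat\psi\in C_c^\infty$. By Lemma \ref{lem:param}, $n_\lambda\tr(\psi(P-\lambda)A)$ is a sum of integrals over $SM$ with phases $T(v)=\varphi(x,x,\xi)$. The critical points are those with $G^{T(v)}v=v$. At a density point of the critical set we may differentiate this identity. Since $dT=0$ there, we get $Y_v(T)=I$ and $Y_v'(T)=0$. Lemma \ref{lem:sp} with $n=0$ gives
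\[
n_\lambda\tr(\psi(P-\lambda)A)=\int_{SM}\sigma_A(v)\sum_{T:\,G^Tv=v}\hat\psi(T)e_\lambda(v,T)\,dv+o(1).
\]
Set $\psi_t(s)=m(s)e^{-its}$ and $A_t=e^{itP}fe^{-itP}f$. Then
\[
Q_\lambda(m,f)=\lambda^{d-1}n_\lambda^2\tr\big((m(P-\lambda)f)^2\big)=\frac{(2\pi)^{d-1}}{\omega_{d-1}}\int\hat m(t)\,n_\lambda\tr(\psi_t(P-\lambda)A_t)\,dt.
\]
We have $\hat\psi_t(T)=\hat m(T-t)$, and by Egorov's theorem $A_t$ has principal symbol $f(x)f(\gamma_v(t))$. Since $n_\lambda\tr|m(P-\lambda)|$ is bounded, dominated convergence concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, logarithmic case]
Expand $k_\lambda^4$ into products of four pieces. With a fine enough partition, each product is localized as closely as we wish to a single point of $(SM\times\R)^4$.

\emph{Step 1: a uniform bound.} Consider
\[
J=\iint k_1k_2\overline{k_3k_4}\,f(x)f(y)\,dx\,dy,
\]
where the four pieces are localized near the same $v_0=(x_0,\xi_0)$, at possibly different times. Choose $\kappa$ admissible at all four times. Let $S_0(x,\theta)$ be the signed distance of $x$ from the curve \eqref{eq:kappa} through $x_0$ whose normal has angle $\theta$. Parametrize directions by $\xi=\nabla_xS_0(x,\theta)$, and use the level curves of $S_0(\cdot,\theta)$ as the family $W$. The phases then have the form
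\[
\varphi_j=S_j(y,\theta_j)-S_0(x,\theta_j).
\]

Write
\[
(\theta_1,\theta_2,\theta_3,\theta_4)=(\theta+\alpha,\ \theta+\beta,\ \theta,\ \theta+\alpha+\beta-\sigma),\qquad p=(\sigma,-\alpha\beta).
\]
By Taylor's formula, any smooth $g$ satisfies
\[
g(\theta_1)+g(\theta_2)-g(\theta_3)-g(\theta_4)=\ip{p,Dg},
\]
where $Dg$ is smooth and equals $(g'(\theta),g''(\theta))$ at $\alpha=\beta=\sigma=0$. At these values, the map $x\mapsto X=DS_0(x,\cdot)$ has Jacobian $|\det(\partial_\theta\xi,\partial^2_\theta\xi)|=|\partial_\theta\xi|^3\neq0$. We use $X$ as a variable. Then $J=\iint J_\lambda(y,\theta)\,dy\,d\theta$, with
\[
J_\lambda(y,\theta)=\iiint e^{i\lambda S}\int e^{-i\lambda\ip{p,X}}b\,dX\;d\alpha\,d\beta\,d\sigma .
\]
Here $S=S_1(y,\theta_1)+S_2(y,\theta_2)-S_3(y,\theta_3)-S_4(y,\theta_4)$, and $b\sim b_0+\lambda^{-1}b_1+\cdots$ is smooth with compact support.

The inner integral is $O((1+\lambda|p|)^{-N})$ for every $N$. So, uniformly in $(y,\theta)$,
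\begin{equation}\label{eq:L4}
|J_\lambda(y,\theta)|\leq C\lambda^{-2}\log\lambda.
\end{equation}
For $\lambda^{-1/2}\leq\delta\leq\frac12$, the region $\max(|\alpha|,|\beta|,|\sigma|)\geq\delta$ contributes at most $C\lambda^{-2}\log(1/\delta)$.

\emph{Step 2: the asymptotics of $J$.} Let $E'$ be the closed set of $(y,\theta)$ at which $\partial_\theta S_1=\dots=\partial_\theta S_4$. Outside any neighbourhood of $E'$, the full phase has no critical points with $\alpha,\beta,\sigma$ small. That region contributes $O(\lambda^{-2})$, after a smooth cutoff. Shrinking the neighbourhood and using \eqref{eq:L4}, we see that the complement of $E'$ contributes $o(\lambda^{-2}\log\lambda)$.

At a density point of $E'$,
\[
S=S^0+\ip{p,DS_1}+O\big((|\alpha|+|\beta|+|\sigma|)^\infty\big),\qquad S^0=(S_1+S_2-S_3-S_4)(y,\theta).
\]
Restrict to $|\alpha|,|\beta|,|\sigma|\leq\delta=\lambda^{-\varepsilon}$, at a cost $O(\varepsilon\lambda^{-2}\log\lambda)$. There we can drop the flat remainder and freeze $b$ and $DS_1$ at $\alpha=\beta=\sigma=0$. The image of Lebesgue measure on $[-\delta,\delta]^2$ under $\alpha\beta$ has density $2\log_+(\delta^2/|\cdot|)$. Fourier inversion in $p$, followed by $\varepsilon\to0$, gives
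\[
J_\lambda(y,\theta)=\frac{8\pi^2\log\lambda}{\lambda^2}\Big(e^{i\lambda S^0}\,b_0\big|_{X=(\partial_\theta S_1,\partial_\theta^2S_1)}+o(1)\Big).
\]
By \eqref{eq:L4}, this can be integrated over $E'$.

At the selected value of $X$ we have $\partial_\theta\varphi_j=\partial_\theta^2\varphi_j=0$ for all $j$. By \eqref{eq:phase}, this means that $y=\gamma_v(t_j)$ and $Z_v(t_j)=0$. Conversely, every such $(v,\bt)$ gives a point of $E'$. At these points:
\begin{itemize}
\item $S^0=t_1+t_2-t_3-t_4$ and $Y_v^W(t_j)=Y_v(t_j)$. Also $\mu_v^W(t_j)=\mu_v(t_j)$, by Sturm's separation theorem.
\item The four numbers $|Y_v(t_j)|=|\partial_\theta\xi|/|\nabla_y\partial_\theta S_j|$ agree almost everywhere on $E'$. The leading amplitudes thus contribute $|Y_v(t_1)|^{-2}$.
\item For fixed $\theta$, the map $x\mapsto y$ stretches by $|Y_v(t_1)|$ across the geodesic and, by \eqref{eq:slide}, by $Y_v(t_1)^2$ along it. So $dy=|Y_v(t_1)|^3dx$.
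\end{itemize}
Moreover, $b_0$ is $(2\pi)^{-4}|\partial_\theta\xi|f(x)f(y)$ times the product of the leading amplitudes, and $d\xi=|\partial_\theta\xi|d\theta/2\pi$. Since $8\pi^2/(2\pi)^3=1/\pi$, we conclude that $J/r_4(\lambda)$ equals, up to $o(1)$, the expression $\frac13L_\lambda$ with the cutoffs of the four pieces inserted.

\emph{Step 3: summation.} Products localized at different points $x$ are negligible. Suppose next that two factors $k_1,k_2$ have non-parallel initial directions. Write each of them in the separated form of Step 1. In $\int|k_1k_2|^2dx$, the $x$-gradient of the phase is comparable to $|\theta_1-\theta_3|+|\theta_2-\theta_4|$, and its higher derivatives are bounded by a multiple of this quantity. Integration by parts gives $\iint|k_1k_2|^2=O(\lambda^{-2})$. By \eqref{eq:L4}, every piece satisfies $\iint|k_j|^4=O(\lambda^{-2}\log\lambda)$. By H\"older's inequality, such a product contributes $O(\lambda^{-2}\sqrt{\log\lambda})$.

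In the remaining products, the first direction is near some $\xi_0$ and the others are near $\pm\xi_0$. The phase is non-stationary in $x$ unless exactly two signs are negative, which can happen in three ways. A piece near $(-v_0,-t_0)$ is the complex conjugate of a piece near $(v_0,t_0)$. So Step 2 applies, and each of the three sign patterns contributes $\frac13L_\lambda+o(1)$ after summation over the pieces.
\end{proof}

\subsection{The Euclidean Law and Its Exceptions}

\begin{proof}[Proof of Corollary \ref{cor:law}]
It suffices to prove the Euclidean law for Schwartz windows. Indeed, any other window lies between nonnegative $C_c^\infty$ functions whose integrals are as close to $1$ as we wish, and \eqref{eq:positive} is monotone. In the general case, the law therefore holds whenever almost no star has a nonzero return.

(1) Without conjugate points, $Z_v(t)=0$ forces $t=0$. Apply Proposition \ref{prop:rigid}, or the formula for the logarithmic case.

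(2) Suppose that the metric is analytic and that a set of stars of positive measure has nonzero returns. The maps $\bt(z)$ can be chosen analytic on connected charts. In some chart, $\bt\neq0$ and $d\bt=0$ on a set of positive measure. So some $t_j$ is a constant $T\ne0$. Then $Z_v(T)=0$ on a subset of $SM$ of positive measure, hence everywhere. This makes $\xi\mapsto\exp_x(T\xi)$ constant on each $S_xM$. Every geodesic thus satisfies $\gamma(s+T)=\gamma(s-T)$ for all $s$, that is, $G^{2T}=\mathrm{id}$.

Conversely, let $G^T=\mathrm{id}$ with $T>0$. As in \cite{DG}, $e^{-iTP}$ is then a pseudodifferential operator with constant principal symbol, so it is a scalar plus a compact operator. Hence $e^{-iT\lambda_j}$ converges. A narrow window then contains no eigenvalue for arbitrarily large $\lambda$, and the law fails.

(3) Identify the spaces $\Sigma$ of all metrics $g$, using the positive symmetric bundle isometries to a reference metric, and let $\nu_0$ be the reference measure. Let $(\mathcal S_n)$ be an exhaustion of $\Sigma$ by compact sets, and put
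\[
E_n(g)=\{z\in\mathcal S_n:\ G^\bt z\in\mathcal S_n\text{ for some }\bt\text{ with }1/n\leq\max|t_j|\leq n\}.
\]
These compact sets depend upper semicontinuously on $g$, so $\{g:\nu_0(E_n(g))<1/k\}$ is open. By the proof of (2), it contains every analytic metric with $G^T\neq\mathrm{id}$ for $0<T\leq2n$. This last condition is open, and it is dense because metrics whose closed geodesics are all nondegenerate are dense \cite{Anosov}. Analytic metrics are dense as well \cite{Grauert}. Our open sets are therefore dense, and we intersect them over $n$ and $k$.

(4) In negative curvature $Y_v'(t)\neq0$ for $t\neq0$, so \eqref{eq:regular} forces $\bt=0$.

On $\mathbb C/\Gamma$, write $\xi_j=e^{i\theta}\zeta^j$ with $\zeta=e^{\pm2\pi i/3}$. Returns are the solutions of $t_j\xi_j=p+\ell_j$, with $p\in\mathbb C$ and $\ell_j\in\Gamma$. For given $(\ell_j)$, a solution exists if and only if $\operatorname{Im}\sum\bar\xi_j\ell_j=0$. This happens for finitely many $\theta$, unless $\sum\zeta^{-j}\ell_j=0$. The latter equation holds for one of the two values of $\zeta$ exactly when the $\ell_j$ coincide or form an equilateral triangle. If they coincide, then $\bt=0$. So the law holds when $\Gamma$ has no equilateral triangle.

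An equilateral triangle gives a nonzero return for every $\theta$, with
\[
\sum t_j=\sum\bar\xi_j(p+\ell_j)=0,\qquad Y=1,\qquad\mu=0.
\]
Take $f=1$ and a centred Gaussian window. All these returns contribute positively, so $L_\lambda$ is a constant strictly larger than $c_3\norm f^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
On $S^d$, the times that appear in Theorem \ref{thm:main} are $\bt\in(2\pi\Z)^q$, with $y=x$, and $\bt\in(\pi+2\pi\Z)^q$, with $y=-x$. We have $|\det Y_v(n\pi)|=1$ and $\mu_v(n\pi)=n(d-1)$. Thus $e_\lambda(v,n\pi)=(-1)^{n\ell}$ for $\lambda=\ell+\frac{d-1}2$. By Poisson summation, the sums of $\hat m$ over $2\pi\Z$ and over $\pi+2\pi\Z$ both equal $m(0)=1$. This gives the formula.

For the last claim, let $\ell_k=2^{2^k}$, let $h_k$ be a real harmonic of degree $\ell_k$ on $S^2$ with $\norm{h_k}=1$, and set
\[
f=\sum_k(\log\ell_k)^{-1/2}h_k.
\]
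Then $\norm{f_{>\Lambda}}^2=O(1/\log\Lambda)$. Let $\mathcal G_\ell(x\cdot y)$ be the covariance of $T_\ell$. The operator with kernel $\mathcal G_\ell(x\cdot y)^3$ is nonnegative and diagonal in spherical harmonics. By the Funk--Hecke formula and the case $q=4$, its eigenvalue in degree $\ell$ is
\[
\int_{S^2}\mathcal G_\ell(x\cdot y)^4dy\sim\frac6\pi\,\frac{\log\ell}{\ell^2}.
\]
Along $\ell=\ell_k$ we obtain $Q_\lambda(m,f)\geq Q_\lambda(m,f_{\leq\Lambda})+6/\pi+o(1)$ for each fixed $\Lambda$. Apply the theorem to $f_{\leq\Lambda}$ and let $\Lambda\to\infty$, using Lemma \ref{lem:Lbound}. This gives $\liminf_k\,(Q_\lambda(m,f)-L_\lambda)\geq6/\pi$, so the formula fails for $f$.
\end{proof}

\end{document}
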